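\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathcal F}
\newcommand{\ent}{\mathrm{ent}}
\newcommand{\Fin}{\mathrm{Fin}}
\newcommand{\lFin}{\mathrm{lFin}}
\newcommand{\Mod}{\mathrm{Mod}}

\title[The Addition Theorem via one-step defects]{The Addition Theorem for algebraic entropy via one-step defects}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A short, self-contained proof is given of the theorem of Salce and Virili that the algebraic entropy $\ent_L$ induced by an arbitrary length function $L$ is a length function on locally $L$-finite modules. The entropy along a submodule $F$ is written as the infimum of $L((G+\phi G)/G)$ over the $L$-finite submodules $G\geq F$. Evaluating this quantity on a sum of two submodules yields both upper continuity and the difficult half of additivity.
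\end{abstract}

\maketitle

\section{Introduction}

The Addition Theorem (AT) is what makes algebraic entropy behave like a dimension. For a length function $L$, an endomorphism $\phi$ of a locally $L$-finite module $M$, and a $\phi$-invariant submodule $N$, it reads
$$\ent_L(\phi)=\ent_L(\phi\restriction_N)+\ent_L(\bar\phi),$$
where $\bar\phi$ is the induced endomorphism of $M/N$. It was established for torsion Abelian groups in \cite{DGSZ}, for discrete length functions in \cite{SVV}, and for all length functions by Salce and Virili \cite[Theorem 5.7]{SV}. The hard inequality is $\leq$, because a trajectory in $M$ need not meet $N$ in a trajectory.

The aim of this note is to give a simpler proof of the general result. Salce and Virili settle the case of automorphisms by a limit-free formula, and reduce to it by factoring out the hyperkernel and localizing. Versions for amenable groups, which in our setting concern automorphisms, are proved in \cite{LL,V,BL}. The two arguments closest to ours are the following. Giordano Bruno and Salizzoni \cite{GS}, building on \cite{DFG}, gave a short proof for a class of locally finite groups. They cut long trajectories into blocks and estimate a relative size function along them, a method that can be adapted to length functions. Breaz \cite[Theorem 3.21]{B} recently gave a direct proof for arbitrary length functions, with no localization, in the wider setting of twisted flows. In outline, it follows the increments of a trajectory, of its intersection with $N$ and of its image in $M/N$, using the $3\times3$ lemma.

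Our approach is to look at a single application of $\phi$. Call $\delta_\phi(G)=L((G+\phi G)/G)$ the \emph{defect} of $G$. The entropy along $F$ is the infimum of the defects of \emph{all} the $L$-finite submodules containing $F$ (Proposition \ref{formula}). To bound it from above, it is therefore enough to exhibit one such submodule with small defect, and we are free to choose one that is not a trajectory. We choose $G+H$, where $G\geq F$ has an image $\bar G$ of nearly optimal defect in $M/N$, and $H\leq N$ has nearly optimal defect among the submodules containing $(G+\phi G)\cap N$. Then
$$\delta_\phi(G+H)\leq\delta_{\bar\phi}(\bar G)+\delta_\phi(H),$$
and the hard inequality follows (Theorem \ref{AT}). Thus no blocks are needed, and the growth of the intersections of a trajectory with $N$ never has to be studied. The same estimate (Lemma \ref{key}) gives upper continuity (Proposition \ref{upper}), so this needs no separate approximation lemma. Even Fekete's Lemma is not used.

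Several ingredients are known. The first equality of Proposition \ref{formula} comes from \cite[Lemma 1.9]{SZ} and \cite[Proposition 3.2]{SV}, the statement of Proposition \ref{upper} is in \cite[Section 4]{SV}, and the easy inequality of AT is proved in the usual way. Absorbing into one small submodule of $N$ the part of a partial trajectory that falls into $N$ is an idea shared with \cite{DFG,GS}. Minimizing a one-step index recalls Willis' scale function \cite{W}, and the choice of $G+H$ imitates the classical construction of F\o lner sets in a group extension. Our contribution is the deduction of the theorem from the second equality of Proposition \ref{formula}, through Lemma \ref{key}. Everything we use is proved below.

\subsection*{Notation}
The ring $R$ is associative with $1$ and otherwise arbitrary. Modules are right modules, and $\R^*=\R_{\geq0}\cup\{\infty\}$. We write $\F(M)$ for the set of finitely generated submodules of an $R$-module $M$. An $R[X]$-module is written $M_\phi$, where $M$ is the underlying $R$-module and $\phi$ is the action of $X$. Unless we say otherwise, ``submodule'' means $R$-submodule.

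\section{Length functions, entropy and defects}

A \emph{length function} \cite{NR} is an isomorphism invariant $L:\Mod(R)\to\R^*$, with $L(0)=0$, which is
\begin{itemize}
\item[--] \emph{additive}: $L(M)=L(N)+L(M/N)$ whenever $N\leq M$;
\item[--] \emph{upper continuous}: $L(M)=\sup\{L(F):F\in\F(M)\}$.
\end{itemize}
We fix such an $L$ and an $R[X]$-module $M_\phi$. Let $\Fin_L(M)$ be the set of submodules $F\leq M$ that are \emph{$L$-finite}, meaning that $L(F)<\infty$. By additivity, $L$ does not increase on passing to submodules or quotients, and $\Fin_L(M)$ is closed under submodules, finite sums and images under $\phi$. The module $M$ is \emph{locally $L$-finite} if $\F(M)\subseteq\Fin_L(M)$. The $R[X]$-modules $M_\phi$ with this property form a class $\lFin_L[X]$, closed under $R[X]$-submodules and quotients.

For $F\in\Fin_L(M)$ and $n\geq1$, put $T_n(\phi,F)=F+\phi F+\dots+\phi^{n-1}F$, and define
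$$\ent_L(\phi,F)=\lim_{n\to\infty}\frac{L(T_n(\phi,F))}{n},\qquad \ent_L(M_\phi)=\ent_L(\phi)=\sup_{F\in\Fin_L(M)}\ent_L(\phi,F).$$
The existence of the limit is part of the next proposition. Clearly $\ent_L(\phi,F)$ is monotone in $F$, and it is unchanged if $M$ is replaced by a $\phi$-invariant submodule containing $F$. It is also clear that $\ent_L$ is an isomorphism invariant of $R[X]$-modules vanishing on $0$.

For $G\in\Fin_L(M)$ we set
$$G^+=G+\phi G,\qquad \delta_\phi(G)=L(G^+/G).$$
Observe that $(G+H)^+=G^++H^+$ and $T_n(\phi,F)^+=T_{n+1}(\phi,F)$.

\begin{proposition}\label{formula}
For every $F\in\Fin_L(M)$,
$$\ent_L(\phi,F)=\lim_{n\to\infty}\delta_\phi(T_n(\phi,F))=\inf\{\delta_\phi(G):F\leq G\in\Fin_L(M)\}.$$
\end{proposition}

\begin{proof}
Write $T_n=T_n(\phi,F)$. Since $\phi$ induces an epimorphism $T_{n+1}/T_n\to T_{n+2}/T_{n+1}$, the non-negative numbers $\delta_\phi(T_n)=L(T_{n+1})-L(T_n)$ form a non-increasing sequence. Hence they converge, and by averaging $L(T_n)/n$ converges to the same limit. This proves the first equality, and shows that $\ent_L(\phi,F)\leq\delta_\phi(F)$.

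Applying the last inequality to any $L$-finite $G\geq F$ gives $\ent_L(\phi,F)\leq\ent_L(\phi,G)\leq\delta_\phi(G)$. As the $T_n$ are among these $G$, the second equality follows.
\end{proof}

\section{Upper continuity of $\ent_L$}

The following lemma is the only estimate we need, here and in the next section.

\begin{lemma}\label{key}
If $G\in\Fin_L(M)$ and $K\leq G^+$, then
$$\ent_L(\phi,G)\leq L\left(\frac{G^+}{G+K}\right)+\ent_L(\phi,K).$$
\end{lemma}

\begin{proof}
Let $K\leq H\in\Fin_L(M)$. The two factors of the chain
$$G+H\ \leq\ G^++H\ \leq\ G^++H^+=(G+H)^+$$
are quotients of $G^+/(G+K)$ and of $H^+/H$, respectively. By Proposition \ref{formula},
$$\ent_L(\phi,G)\leq\delta_\phi(G+H)\leq L\left(\frac{G^+}{G+K}\right)+\delta_\phi(H).$$
By the same proposition, the infimum of $\delta_\phi(H)$ over these $H$ is $\ent_L(\phi,K)$.
\end{proof}

\begin{proposition}\label{upper}
For every $R[X]$-module $M_\phi$,
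$$\ent_L(\phi)=\sup\{\ent_L(\phi,K):K\in\F(M)\cap\Fin_L(M)\}.$$
Consequently, $\ent_L$ is upper continuous on $\Mod(R[X])$.
\end{proposition}

\begin{proof}
Let $G\in\Fin_L(M)$ and $\varepsilon>0$. Since $L$ is upper continuous and $L(G^+)<\infty$, there is $K\in\F(G^+)$ with $L(G^+/K)<\varepsilon$. Lemma \ref{key} gives $\ent_L(\phi,G)\leq\varepsilon+\ent_L(\phi,K)$, which proves the formula. Each $K$ in the formula generates a finitely generated $R[X]$-submodule of $M_\phi$, whose entropy lies between $\ent_L(\phi,K)$ and $\ent_L(\phi)$. Upper continuity follows.
\end{proof}

\section{Additivity of $\ent_L$}

We can now prove the theorem of Salce and Virili.

\begin{theorem}[Addition Theorem]\label{AT}
Let $R$ be any ring and $L$ any length function on $\Mod(R)$. If $M_\phi\in\lFin_L[X]$ and $N\leq M$ is $\phi$-invariant, then
$$\ent_L(\phi)=\ent_L(\phi\restriction_N)+\ent_L(\bar\phi),$$
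where $\bar\phi$ is the endomorphism induced on $M/N$. Hence $\ent_L:\lFin_L[X]\to\R^*$ is a length function.
\end{theorem}

\begin{proof}
A bar denotes the image of a submodule in $M/N$.

Let $F\in\Fin_L(M)$ and $n\geq1$, and put $G=T_n(\phi,F)$ and $K=G^+\cap N$. By the modular law, the epimorphism $G^+\to(\bar G+\bar\phi\bar G)/\bar G$ has kernel $G^+\cap(G+N)=G+K$. Thus $L(G^+/(G+K))=\delta_{\bar\phi}(\bar G)$. Since $\bar G=T_n(\bar\phi,\bar F)$ and $K\in\Fin_L(N)$, Lemma \ref{key} gives
$$\ent_L(\phi,F)\leq\ent_L(\phi,G)\leq\delta_{\bar\phi}(T_n(\bar\phi,\bar F))+\ent_L(\phi\restriction_N).$$
As $n\to\infty$, the defect on the right tends to $\ent_L(\bar\phi,\bar F)\leq\ent_L(\bar\phi)$, by Proposition \ref{formula}. Taking the supremum over $F$ proves the inequality $\leq$.

Conversely, let $E\in\Fin_L(N)$. Every finitely generated submodule of $M/N$ has the form $\bar F$ with $F\in\F(M)$, and $F$ is $L$-finite because $M$ is locally $L$-finite. The projection maps $T_n(\phi,E+F)$ onto $T_n(\bar\phi,\bar F)$, with kernel containing $T_n(\phi,E)$. Therefore
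$$L(T_n(\phi,E+F))\geq L(T_n(\phi,E))+L(T_n(\bar\phi,\bar F)).$$
Dividing by $n$ and letting $n\to\infty$, we get $\ent_L(\phi)\geq\ent_L(\phi,E)+\ent_L(\bar\phi,\bar F)$. Taking suprema over $E$ and $\bar F$, and applying Proposition \ref{upper} to $\bar\phi$, proves the inequality $\geq$.

The last assertion follows from additivity and Proposition \ref{upper}.
\end{proof}

\begin{remark}
Local finiteness was used only to lift $\bar F$ to an $L$-finite submodule, so the inequality $\leq$ holds for every $R[X]$-module. The reverse inequality does not (see \cite[Example 3.4]{SV}). For instance, take $R=\Z$, $L=\log|-|$, $M_\phi=\Z[X]$ and $N=2M$. Then $\ent_L(\phi)=0$, since $M$ has no non-zero finite subgroup, whereas $\ent_L(\bar\phi)\geq\log2$.
\end{remark}

\end{document}
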